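\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hg}{\mathfrak{h}}
\newcommand{\cg}{\mathfrak{c}}
\newcommand{\vg}{\mathfrak{v}}
\newcommand{\zg}{\mathfrak{z}}
\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\ov}{\overline}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QK}{\mathcal{QK}^0_g}
\newcommand{\CP}{\mathcal{CP}^2_g}

\begin{document}

\title{An involution of Chern-flat structures and the second Gray identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Scala, Lauret and Vezzoni related quasi-K\"ahler Chern-flat structures to complex $2$-step nilpotent Lie groups and to the second Gray identity. We give a short self-contained proof of their results. Conjugating the non-central part of a parallel frame is an involution of the set of all Chern-flat structures compatible with a metric, and the correspondence is a restriction of this involution. No structure theorem for compact Chern-flat manifolds is needed.
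\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian structure is called \emph{Chern-flat} if its Chern connection has trivial holonomy. By the work of Wang \cite{wang} and Boothby \cite{boothby}, a compact Chern-flat Hermitian manifold is a quotient of a complex Lie group. Di Scala and Vezzoni \cite{DV} proved that a compact Chern-flat quasi-K\"ahler manifold is a $2$-step nilmanifold. The two classes were linked by Di Scala, Lauret and Vezzoni in \cite{DLV}, and the purpose of this note is to simplify the proof of that link.

Let $(G,J)$ be a connected complex Lie group with Lie algebra $\ggo$, let $\Gamma$ be a lattice, and let $g$ be a left-invariant Hermitian metric on $M=\Gamma\backslash G$. Write $\zg$ for the center of $\ggo$ and set
$$
J^-=J\ \text{ on }\zg,\qquad J^-=-J\ \text{ on }\zg^\perp .
$$
As in \cite{DLV}, abelian groups count as $2$-step nilpotent.

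\begin{theorem}[{\cite[Theorem 1.1]{DLV}}]\label{th1}
These four conditions are equivalent:
\begin{enumerate}
\item[1.] $(g,J)$ satisfies the second Gray identity $({\rm G}_2)$;
\item[2.] $(g',J)$ satisfies $({\rm G}_2)$ for every left-invariant Hermitian metric $g'$;
\item[3.] $(g,J^-)$ is quasi-K\"ahler;
\item[4.] $G$ is $2$-step nilpotent.
\end{enumerate}
Whether or not they hold, both $(g,J)$ and $(g,J^-)$ are Chern-flat.
\end{theorem}

Now let $(M,g)$ be any compact Riemannian manifold. Among the almost complex structures compatible with $g$ we single out two sets:
\begin{itemize}
\item $\QK$, those which are Chern-flat and quasi-K\"ahler;
\item $\CP$, those which are Chern-flat, integrable and satisfy $({\rm G}_2)$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{DLV}}]\label{th2}
There is a natural bijection between $\CP$ and $\QK$. Furthermore, $J$ is an {\rm SKT} element of $\CP$ exactly when $(M,g,J)$ is a flat K\"ahler torus.
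\end{theorem}

In \cite{DLV}, the implications $3\Rightarrow4$ and $4\Rightarrow3$ come from two separate computations with the Levi-Civita connection. Theorem \ref{th2} is then obtained by turning $M$ into a quotient of a Lie group. This takes Wang's theorem in one direction, and in the other the main theorem of \cite{DV}, which rests in turn on a theorem of Palais.

Our starting point is that $J^-$ can be defined for \emph{every} Chern-flat structure, with no group in sight, and that $J\mapsto J^-$ is an involution. The equivalence $3\Leftrightarrow4$ then amounts to intersecting two vector spaces. In Theorem \ref{th2} the structure theorems drop out, and the only analytic fact required is Liouville's theorem in one complex variable.

Several ingredients are borrowed, and we prove them again below. Lemma \ref{frame} is essentially in \cite{DV}. The holomorphicity of the structure functions in Lemma \ref{constant} goes back to \cite{wang,boothby}, and to \cite{DV} in the quasi-K\"ahler case; restricting functions to complex flows is a standard device in the integrable case. The curvature formula \eqref{R} is the one used in \cite{DLV}, and is that of the symmetric connection of Cartan and Schouten \cite{CS}. The structure $J^-$ on Lie algebras and the computation of $\ov\partial\partial\omega$ are also from \cite{DLV}.

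\section{Preliminaries}

Manifolds are connected, and tensors are extended complex multilinearly. Let $(M^{2n},g,J)$ be almost Hermitian and put $\omega=g(J\cdot,\cdot)$. The \emph{Chern connection} is the unique connection preserving $g$ and $J$ whose torsion has no $(1,1)$-part \cite{EL}. The structure is \emph{quasi-K\"ahler} if the $(1,2)$-part of $d\omega$ vanishes, or equivalently its $(2,1)$-part. It is {\rm SKT} if $J$ is integrable and $\ov\partial\partial\omega=0$.

A \emph{unitary frame} of $(M,g)$ consists of global complex vector fields $Z_1,\dots,Z_n$ with $g(Z_j,Z_k)=0$ and $g(Z_j,\ov Z_k)=\delta_{jk}$. Let $\hg$ be the $n$-dimensional space of their linear combinations with \emph{constant} coefficients. Declaring $\hg$ to be of type $(1,0)$ defines an almost complex structure compatible with $g$.

\begin{lemma}\label{frame}
The structure $(g,J)$ is Chern-flat if and only if $J$ is defined by such a space $\hg$ with $[\hg,\ov\hg]=0$. In that case $\hg$ is the space of Chern-parallel $(1,0)$-fields, and
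\begin{itemize}
\item[(a)] $J$ is integrable if and only if the fields in $[\hg,\hg]$ are of type $(1,0)$;
\item[(b)] $(g,J)$ is quasi-K\"ahler if and only if they are of type $(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Trivial holonomy gives a parallel unitary $(1,0)$-frame. On parallel fields the torsion is minus the bracket, so $[\hg,\ov\hg]=0$. Conversely, if $[\hg,\ov\hg]=0$, the connection which makes $\hg\oplus\ov\hg$ parallel has the properties that define the Chern connection.

Item (a) is the definition of integrability, written in a frame. For (b), note that $\omega$ is constant on pairs of parallel fields. Hence, for $X,Y,Z\in\hg$,
$$
d\omega(X,Y,\ov Z)=-\omega([X,Y],\ov Z)=-\im\, g([X,Y],\ov Z).\qedhere
$$
\end{proof}

\subsection{The second Gray identity}
Let $D$ be the Levi-Civita connection and $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$ its curvature. The identity $({\rm G}_2)$ of \cite{gray} requires $R(X,Y,Z,W)=R(\ov X,Y,Z,W)=0$ for all $X,Y,Z,W$ of type $(1,0)$. By the symmetries of $R$, it says that
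$$
R(X,Y)Z=0\qquad\text{for all $X,Y,Z$ of type $(1,0)$.}
$$

\section{Proofs of Theorem \ref{th1} and Theorem \ref{th2}}

Let $(g,J)$ be any Chern-flat structure and let $\hg$ be its space of parallel $(1,0)$-fields. We do not assume that $\hg\oplus\ov\hg$ is closed under brackets. Put
$$
\cg=\{X\in\hg:[X,\hg]=0\},\qquad \hg=\cg\oplus\vg,\qquad \hg^-=\cg\oplus\ov\vg,
$$
where $\vg$ is the orthogonal complement of $\cg$ for the Hermitian product $g(X,\ov Y)$. Conjugating some members of a unitary frame gives another unitary frame. So $\hg^-$ defines an almost complex structure compatible with $g$, which we call $J^-$. Since $\cg$ and $\ov\cg$ commute with all of $\hg\oplus\ov\hg$,
\begin{equation}\label{flip}
[\hg^-,\ov{\hg^-}]=[\ov\vg,\vg]=0,\qquad [\hg^-,\hg^-]=[\ov\hg,\ov\hg].
\end{equation}
The first equation says that $(g,J^-)$ is Chern-flat. No non-zero element of $\ov\vg$ commutes with $\ov\vg$, so the space $\cg$ attached to $J^-$ is the same as that attached to $J$. Therefore
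\begin{equation}\label{inv}
(J^-)^-=J.
\end{equation}

\begin{proposition}\label{key}
If $[\hg,\hg]\subset\hg$, then
$$
(g,J^-)\text{ is quasi-K\"ahler}\iff[\hg,\hg]\subset\cg\iff(g,J)\text{ satisfies }({\rm G}_2).
$$
\end{proposition}

\begin{proof}
By \eqref{flip} and Lemma \ref{frame}(b), $(g,J^-)$ is quasi-K\"ahler exactly when $[\ov\hg,\ov\hg]\subset\ov{\hg^-}$, that is, when $[\hg,\hg]\subset\hg^-$. As $\hg\cap\hg^-=\cg$, this is the first equivalence.

For $X,Y\in\hg$ and $W\in\hg\oplus\ov\hg$, Koszul's formula reads
$$
2g(D_XY,W)=g([X,Y],W)+g([W,X],Y)+g([W,Y],X).
$$
The last two terms pair fields of type $(1,0)$, so they vanish. Thus $D_X=\frac12\ad_X$ on $\hg$, and on $\hg$ we get
\begin{equation}\label{R}
R(X,Y)=\tfrac14[\ad_X,\ad_Y]-\tfrac12\ad_{[X,Y]}=-\tfrac14\ad_{[X,Y]}.
\end{equation}
This gives the second equivalence.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th1}$]
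Take $\hg=\ggo^{1,0}$. Since $G$ is a complex Lie group, $[\hg,\ov\hg]=0$ and $[\hg,\hg]\subset\hg$. Moreover $\cg=\zg^{1,0}$, so $J^-$ is the structure of the introduction. Both $J$ and $J^-$ are Chern-flat, by Lemma \ref{frame} and \eqref{flip}. Condition 4 means $[\hg,\hg]\subset\cg$, so Proposition \ref{key} gives $3\Leftrightarrow4\Leftrightarrow1$. Condition 4 does not involve the metric, hence it is also equivalent to 2.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}
Compactness enters the correspondence only through the next lemma.

\begin{lemma}\label{constant}
Let $(M,g,J)$ be compact and Chern-flat. If $J$ is integrable, then $[\hg,\hg]\subset\hg$. If $(g,J)$ is quasi-K\"ahler, then $[\hg,\hg]\subset\ov\cg$.
\end{lemma}

\begin{proof}
Let $X,Y,Z\in\hg$. By Lemma \ref{frame} we can write $[X,Y]=\sum a_kE_k$ with smooth functions $a_k$, where $E_k=Z_k$ in the first case and $E_k=\ov Z_k$ in the second. As $\ov Z$ commutes with $X$ and $Y$,
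\begin{equation}\label{jacobi}
0=[\ov Z,[X,Y]]=\sum(\ov Za_k)E_k+\sum a_k[\ov Z,E_k].
\end{equation}
In the first case the last sum is zero. In the second case it has type $(1,0)$, while the preceding sum has type $(0,1)$. Either way $\ov Za_k=0$.

Write $\ov Z=A+\im B$ with $A,B$ real. From $[Z,\ov Z]=0$ we get $[A,B]=0$, so the flows $\varphi_s$ of $A$ and $\psi_t$ of $B$ commute. They are complete because $M$ is compact. For $p\in M$, the bounded function
$$
s+\im t\longmapsto a_k(\varphi_s\psi_t(p))
$$
on $\CC$ is holomorphic, since $(A+\im B)a_k=0$. By Liouville's theorem it is constant, so $Aa_k=Ba_k=0$ at $p$. As $Z\in\hg$ and $p$ are arbitrary, $a_k$ is constant.

Hence $[X,Y]$ lies in $\hg$ in the first case. In the second it lies in $\ov\hg$ and commutes with $\ov\hg$ by \eqref{jacobi}, so it lies in $\ov\cg$.
\end{proof}

\begin{proof}[Proof of the correspondence in Theorem $\ref{th2}$]
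If $J\in\CP$, then $[\hg,\hg]\subset\hg$ by Lemma \ref{constant}, and $J^-\in\QK$ by Proposition \ref{key}. If $J\in\QK$, then Lemma \ref{constant} and \eqref{flip} give
$$
[\hg^-,\hg^-]=[\ov\hg,\ov\hg]\subset\cg\subset\hg^- .
$$
So $J^-$ is integrable, and it satisfies $({\rm G}_2)$ by Proposition \ref{key} applied to $J^-$. By \eqref{inv}, the map $J\mapsto J^-$ is a bijection between the two sets. It involves no choices, so it commutes with isometries.
\end{proof}

\begin{example}
On $\CC^3$ declare $Z_1=\partial_{z_1}$, $Z_2=\partial_{z_2}+f(z_1)\partial_{z_3}$, $Z_3=\partial_{z_3}$ to be a unitary frame, with $f$ entire and non-constant. Then $[Z_1,Z_2]=f'Z_3$ and $\hg^-$ is spanned by $\ov Z_1,\ov Z_2,Z_3$, so $J$ is integrable and $J^-$ is quasi-K\"ahler. Koszul's formula still gives $D_XY=\frac12[X,Y]$ for $X,Y\in\hg$, whence $R(Z_1,Z_2)Z_1=-\frac12f''Z_3$. For $f=z_1$ this is the universal cover of the Iwasawa manifold. For $f=z_1^2$ the identity $({\rm G}_2)$ fails, so compactness cannot simply be dropped from the argument above.
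\end{example}

\subsubsection{The {\rm SKT} condition}
It remains to prove the last assertion of Theorem \ref{th2}. A flat K\"ahler torus has a constant unitary frame, $R=0$ and $d\omega=0$, so its complex structure is an SKT element of $\CP$.

Conversely, let $J\in\CP$ be SKT, and let $\zeta^1,\dots,\zeta^n$ be the $(1,0)$-coframe dual to a parallel unitary frame. By Lemma \ref{frame}, each $d\zeta^k$ has type $(2,0)$. From $\omega=\im\sum\zeta^k\wedge\ov\zeta{}^k$ we get $\ov\partial\partial\omega=\im\sum d\zeta^k\wedge d\ov\zeta{}^k$. Thus, for $X,Y\in\hg$,
$$
0=\ov\partial\partial\omega(X,Y,\ov X,\ov Y)=\im\sum\big|\zeta^k([X,Y])\big|^2 ,
$$
and $[\hg,\hg]=0$. The real and imaginary parts of the frame are therefore $2n$ commuting fields, independent at each point. Their flows define an action of $\RR^{2n}$ with discrete stabilizers and open orbits, which is transitive because $M$ is connected. So $M=\RR^{2n}/\Lambda$ for a lattice $\Lambda$, with $g$ and $J$ constant. \qed

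\end{document}
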